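# The first nonvanishing homology of powers of the half cube graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clique complex of the half cube graph is known to have reduced homology only in degree 3. We study the clique complex of the $s$-th power of this graph. For all $s\ge1$ and all dimensions $n\ge4s$, we show that its first nonzero reduced homology group lies in a degree of order $s^{2/3}$. More generally, we show that for $n\ge 2r-1$, the connectivity of the Vietoris–Rips complex of the $n$-cube at scale $r$, and the least size of a maximal simplex, both have order $r^{2/3}$. This answers two questions of Briggs, Feng and Wells in the negative and disproves one of their conjectures.

## 1. Introduction

The half cube graph $\frac12H_n$ has as its vertices the vectors in $\{\pm1\}^n$ with an even number of negative entries; two vertices are adjacent if they differ in two coordinates. Green [15] realized its clique complex as the case $k=4$ of a family $C_{n,k}$ of subcomplexes of the half cube, and proved that the reduced homology of $C_{n,k}$ is concentrated in degree $k-1$. The characters of the homology representations were computed in [16], and bases were found in [17].

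In this paper, we extend the case $k=4$ to all powers of the graph. Let $X_{n,s}$ be the clique complex of the $s$-th power of $\frac12H_n$, so that $X_{n,1}=C_{n,4}$. Let $VR(n,r)$ be the Vietoris–Rips complex of $\{\pm1\}^n$ at Hamming distance $r$. We have $X_{n,s}\cong VR(n-1,2s)$ (Lemma 2.1.2), and most work since [15] is phrased in the latter language. The known results include the following:

(i) $VR(n,2)$ is a wedge of 3-spheres [2], and $VR(n,3)$ is a wedge of 4-spheres and 7-spheres [12, 23]; the associated representations are described in [13].

(ii) If $n>r$, there is nonzero homology in degree $2^r-1$ [3]; this is the top such degree when $n=r+2$ [22].

(iii) If $n\ge2r-1$ and there is a Hadamard matrix of order $2r$, then there is nonzero homology in degree $2r-1$ [7].

(iv) There are lower bounds on the connectivity [4, 5]. These are strong when $n$ is close to $r$, but they stay bounded as $r\to\infty$ when $n\ge2r-1$.

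Briggs, Feng and Wells [7, Question 3] asked whether the degree in (iii) is the first in which homology appears. They also conjectured [7, Conjecture 2] that, for large $n$, every maximal simplex has at least $cr$ vertices, where $c>0$ is constant.

Let $\kappa(n,r)$ be the least degree in which $VR(n,r)$ has nonzero reduced integral homology, and let $\varphi(n,r)$ be the least cardinality of a maximal simplex. Our main result (Theorem 4.2.1) is that there is an absolute constant $C$ such that
$$\lfloor r^{2/3}/7\rfloor\le\kappa(n,r)\le Cr^{2/3}\qquad\text{and}\qquad r^{2/3}/4\le\varphi(n,r)\le Cr^{2/3}$$
for all $r\ge2$ and $n\ge2r-1$. No unproved case of the Hadamard conjecture is assumed. In particular, the question above has a negative answer and the conjecture is false (Corollary 4.2.2).

The lower bounds (Theorem 2.2.2) come from discrepancy theory. For the upper bounds, we construct partial Hadamard matrices with $n$ columns and only $O(n^{2/3})$ rows, such that the rows are the only sign vectors having nonnegative inner product with every row (Theorem 3.4.3). We then assemble these matrices into homology cycles (Proposition 4.1.1).

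## 2. Connectivity

In §2 we define the complexes, recall a criterion for nonvanishing homology, and prove the lower bounds.

### 2.1. Powers of the half cube graph

Let $\Psi_n=\{\pm1\}^n$, and let $\Psi_n^+$ be the set of its elements with an even number of negative entries. The Hamming distance $d$ satisfies $\langle x,y\rangle=n-2d(x,y)$.

**Definition 2.1.1.** The simplices of $VR(n,r)$ are the subsets of $\Psi_n$ of diameter at most $r$. The simplices of $X_{n,s}$ are the subsets of $\Psi_n^+$ of diameter at most $2s$.

Distance in $\frac12H_n$ is half the Hamming distance, so this agrees with the description of $X_{n,s}$ in §1.

**Lemma 2.1.2.** *Deleting the last coordinate gives an isomorphism $X_{n,s}\cong VR(n-1,2s)$.*

*Proof.* The map $\Psi_n^+\to\Psi_{n-1}$ is bijective. The distance between two points of $\Psi_n^+$ is the distance between their images, rounded up to an even number. ∎

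The next criterion is taken from [3] and [7].

**Lemma 2.1.3.** *Suppose that each point of $V\subseteq\Psi_n$ is at distance greater than $r$ from exactly one point of $V$, and that $\sigma\subseteq V$ is a maximal simplex of $VR(n,r)$.*

(i) *We have $\kappa(n,r)<|\sigma|$ and $\varphi(n,r)\le|\sigma|$.*

(ii) *If each point of $\sigma$ is at distance exactly $r$ from some point of $\sigma$, then the same bounds hold with $n$ replaced by any $n'\ge n$.*

*Proof.* The set $V$ spans the boundary of a cross polytope, and $\sigma$ is one of its top-dimensional faces. The fundamental cycle involves $\sigma$ with coefficient $\pm1$. No boundary involves $\sigma$, because $\sigma$ is maximal. This proves (i).

For (ii), append $n'-n$ entries equal to $1$ to each point of $V$. Suppose that $(y,y')$ is within distance $r$ of every point of the new copy of $\sigma$. Then $y\in\sigma$ by maximality, and the hypothesis forces $y'=(1,\dots,1)$. Thus (i) applies. ∎

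### 2.2. Lower bounds

Spencer's theorem [24] states that if $Z$ is an $m\times m$ matrix with entries in $[-1,1]$, then $\|Z\varepsilon\|_\infty\le6\sqrt m$ for some $\varepsilon\in\Psi_m$. We combine it with the rounding method of Lovász, Spencer and Vesztergombi [20].

**Lemma 2.2.1.** *For any $z_1,\dots,z_m\in\Psi_n$, there exists $y\in\Psi_n$ such that, for all $i$,*
$$d(y,z_i)\le\frac1m\sum_{j=1}^m d(z_j,z_i)+6\sqrt m.$$

*Proof.* Let $x$ be the mean of the $z_j$. It suffices to find $y$ with $|\langle y-x,z_i\rangle|\le12\sqrt m$ for all $i$. Replace $x$ by a vertex of the polytope of points of $[-1,1]^n$ having the same inner products with the $z_i$. Then at most $m$ coordinates of $x$ differ from $\pm1$. Since $\Psi_n$ is finite, we may assume by approximation that these coordinates are dyadic rationals.

Suppose that all coordinates lie in $1+2^{1-t}\mathbb Z$, where $t\ge1$. Move those not in $1+2^{2-t}\mathbb Z$ by $\pm2^{1-t}$, with signs given by Spencer's theorem. This changes each inner product by at most $2^{1-t}\cdot6\sqrt m$. Repeating with decreasing $t$, we reach a point of $\Psi_n$ with total error at most $12\sqrt m$. ∎

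The next proof uses Meshulam's edge deletion method [21], in the homotopical form of [1]. Approximate centres play a related role in Zaremsky's work on $\mathbb Z^n$ [25].

**Theorem 2.2.2.** *Let $r\ge1$ and $k=\lfloor r^{2/3}/7\rfloor$.*

(i) *The complex $VR(n,r)$ is $(k-1)$-connected for every $n$.*

(ii) *If $n\ge r$, then $\varphi(n,r)\ge r^{2/3}/4$.*

*Proof.* List the pairs of points at distance greater than $r$ as $E_1,\dots,E_M$, in nondecreasing order of distance. For $Y\subseteq\Psi_n$, let $K_j[Y]$ be the complex of subsets of $Y$ that contain none of $E_{j+1},\dots,E_M$. Thus $K_0[\Psi_n]=VR(n,r)$, and $K_M[Y]$ is a simplex.

If $E_{j+1}\subseteq Y$, let $Y'$ be the set of $y\in Y\setminus E_{j+1}$ such that neither of the pairs $\{y,z\}$ with $z\in E_{j+1}$ occurs among $E_{j+2},\dots,E_M$. Then $K_{j+1}[Y]$ is obtained from $K_j[Y]$ by attaching the contractible join $E_{j+1}*K_{j+1}[Y']$ along the suspension of $K_{j+1}[Y']$.

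We say that $(\Psi_n,0)$ has depth $0$. If $(Y,j)$ has depth $t$ and $j<M$, we say that $(Y,j+1)$ has depth $t$ and, when $E_{j+1}\subseteq Y$, that $(Y',j+1)$ has depth $t+1$.

We claim that $Y\neq\emptyset$ whenever $(Y,j)$ has depth $t\le k$. We may assume that $t\geq1$. Let $P_1,\dots,P_t$ be the pairs at which the depth increased, and let $r<d_1\le\dots\le d_t$ be their distances. By construction, if $i<i'$, then each point of $P_{i'}$ is within distance $d_i$ of each point of $P_i$. A point $z\in P_i$ is therefore within distance $d_i$ of all $2t$ points. Since $6(2t)^{3/2}\le r<d_i$, Lemma 2.2.1 gives a point $y$ with
$$d(y,z)\le d_i-\frac{d_i}{2t}+6\sqrt{2t}<d_i\qquad(z\in P_i,\ 1\le i\le t).$$
This point lies in no $P_i$, and none of these pairs $\{y,z\}$ comes after $P_i$ in the list. Hence $y\in Y$, proving the claim.

We now show, by downward induction on $j$, that $K_j[Y]$ is $(k-t-1)$-connected whenever $(Y,j)$ has depth $t\le k$. The cases $j=M$ and $t=k$ follow from the claim. In the remaining cases, if $E_{j+1}\not\subseteq Y$, then $K_j[Y]=K_{j+1}[Y]$. If $E_{j+1}\subseteq Y$, then the suspension of $K_{j+1}[Y']$ is $(k-t-1)$-connected by induction. The attachment above therefore does not change homotopy groups in degrees up to $k-t-1$, and these vanish for $K_{j+1}[Y]$. Taking $t=j=0$ proves (i).

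For (ii), suppose that a maximal simplex has $m<r^{2/3}/4$ vertices. Then $r/m>8\sqrt m$, so Lemma 2.2.1 gives a point within distance $r-1$ of all of them. This point and its $n$ neighbours must belong to the simplex. Hence $m>n\ge r$, a contradiction. ∎

## 3. Rigid partial Hadamard matrices

The aim of §3 is to prove Theorem 3.4.3. We first find a system of sign vectors that obeys a congruence modulo a prime, and then place many copies of it at random among the columns of a Hadamard matrix. Throughout, "large" means larger than a suitable absolute constant.

### 3.1. Preliminaries

**Definition 3.1.1.** A *partial Hadamard matrix* is an $m\times n$ matrix $A$ with entries $\pm1$ and orthogonal rows. It is *rigid* if every $y\in\Psi_n$ with $Ay\ge0$ (entrywise) is a row of $A$. It is *primitive* if every $y\in\Psi_n$ that is orthogonal to all but at most two rows is, up to sign, a row. A *Hadamard order* is the order of a square Hadamard matrix.

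Let $f,f'$ be orthogonal sign vectors. If $\alpha f+\alpha'f'$ is a sign vector, then $|\alpha+\alpha'|=|\alpha-\alpha'|=1$, so that the vector is $\pm f$ or $\pm f'$. In particular, square Hadamard matrices are primitive.

We use the following known results.

**Theorem 3.1.2.**

(i) *(Craigen [9]) If $g$ is odd and $t\ge\frac23\log_2g+6$, then $2^tg$ is a Hadamard order.*

(ii) *(Bourgain–Kontorovich [6, Theorem 1.8]) There are constants $\Delta\in\mathbb N$ and $c>0$ such that all but $O(X^{1-c/\log\log X})$ integers in $[X/2,X]$ are denominators of reduced fractions in $(0,1)$ with partial quotients at most $\Delta$.*

(iii) *Every large multiple $R$ of $4$ is a sum of three Hadamard orders lying in $[0.3R,0.4R]$.*

(iv) *(Brouwer [8]) If $u$ is an odd prime and $\nu=2u^2+2u+1$, there is a $\nu\times\nu$ sign matrix in which each row has sum $2u+1$ and any two distinct rows have inner product $1$.*

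For (iii), write $R-3$ as a sum of three primes that are congruent to $3$ modulo $4$ and lie in $[0.31R,0.39R]$, and use Paley's matrices. Such primes exist by the three primes theorem in progressions; [14, Corollary 1.7] covers this form. Sums of Paley orders were used to build partial Hadamard matrices by de Launey and Gordon [10]. The matrix in (iv) is the $\pm1$ incidence matrix of Brouwer's symmetric $(\nu,u^2,u(u-1)/2)$ design.

By (i), if $b$ is large, every positive multiple of $2^b$ up to $2^{2.4b}$ is a Hadamard order. It follows that
$$\text{the largest Hadamard order not exceeding }x\text{ is }x-O(x^{5/12}).\tag{1}$$
We call a prime *good* if it is a denominator as in (ii). By the prime number theorem, for fixed $\lambda>1$ and all sufficiently large $X$, there is a good prime in $[X,\lambda X]$.

For $0<\alpha<1$, the number of vectors in $\mathbb Z^h$ of $\ell^1$-norm at most $\alpha h$ is at most
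$$\alpha^{-\alpha h}\sum_{v\in\mathbb Z^h}\alpha^{\|v\|_1}=e^{\omega(\alpha)h},\qquad\omega(\alpha)=\alpha\log\frac1\alpha+\log\frac{1+\alpha}{1-\alpha}.\tag{2}$$
Note that $\omega(\alpha)\to0$ as $\alpha\to0$.

**Lemma 3.1.3.** *Let $H$ be a Hadamard matrix of order $h$, and let $0<\alpha<1$. At most $e^{2\omega(\alpha)h}$ vectors $v\in\mathbb Z^h$ satisfy $\|Hv\|_1\le\frac12\alpha h^{3/2}$.*

*Proof.* Round each entry of $u=Hv$ to a nearest multiple of $\sqrt h$, obtaining $u'$. Then $\|u'/\sqrt h\|_1\le2\|u\|_1/\sqrt h\le\alpha h$, so there are at most $e^{\omega(\alpha)h}$ possibilities for $u'$. We also have
$$\|u-u'\|_2^2\le\tfrac12\sqrt h\,\|u\|_1\le\alpha h^2/4.$$
If $v$ and $v'$ give the same $u'$, it follows that $\|v-v'\|_1\le\|v-v'\|_2^2\le\alpha h$. A second application of (2) completes the proof. ∎

### 3.2. A sparse frame modulo a prime

**Proposition 3.2.1.** *There are absolute constants $\beta\in\mathbb N$ and $\delta\in(0,1)$ with the following property. For every large good prime $p$, there exist an integer $\ell$ with $\log_2p\le\ell\le3\Delta\log_2p$, a vector $W\in(\mathbb Z/p)^\ell$, and a finite list of nonzero vectors $\rho\in\mathbb Z^\ell$, such that:*

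(i) *each $\rho$ satisfies $\|\rho\|_1\le\beta$ and $W\cdot\rho=0$, and $\sum_\rho\rho\rho^T=2pI$;*

(ii) *all but at most $\sqrt p$ residues $x\in\mathbb Z/p$ are* spread, *meaning that $|\cos(2\pi xW_j/p)|\le1-\delta$ for at least $\delta\ell$ values of $j$.*

*Proof.* Let $p$ be the denominator of $[a_1,\dots,a_t]$, where all $a_i\le\Delta$. Form a tree from a path with $t$ vertices by attaching $a_i-1$ leaves to the $i$-th vertex, and let $\ell=\sum a_i$ be its order. The number of matchings of such a tree satisfies the continuant recurrence $K_i=a_iK_{i-1}+K_{i-2}$, so it equals $p$ (compare [19]). The inequalities $2^{\lfloor t/2\rfloor}\le p\le2^\ell$ give the bounds on $\ell$.

Orient the tree, let $J$ be its skew-symmetric adjacency matrix, and put $T=I+J$. Each matching contributes $1$ to $\det T$, and there are no other terms, so $\det T=p$. Choose $W\ne0$ with $W^TT=0$ modulo $p$. Put $S=T^TT=TT^T$. Since $T+T^T=2I$, the matrix
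$$M=2pS^{-1}=p\,T^{-1}+p\,(T^{-1})^T$$
is integral, and $TMT^T=2pI$. To prove (i), it suffices to write $M$ as a sum of matrices $zz^T$, where the $z$ are integer vectors of bounded $\ell^1$-norm. We can then take $\rho=Tz$.

Let $\|\cdot\|$ denote the largest $\ell^1$-norm of a row or column of a matrix; this norm is submultiplicative. Put $D=\Delta+2$ and $L=D^2$, so that $\|T\|\le D$ and $\|S\|\le L$. Call a symmetric integer matrix *dominant* if each diagonal entry is at least the sum of the absolute values of the other entries in its row. A dominant matrix is a sum of matrices $zz^T$ with $z$ of the form $e_a$ or $e_a\pm e_b$. The matrix $P=LI-S$ is dominant, and
$$M=\frac{2p}L\left(I+T^{-1}P(T^{-1})^T\right).\tag{3}$$

Since $S=I+J^TJ$, the eigenvalues of $Y=P/L$ lie in $[0,1-1/L]$. The nonzero entries of $Y^i$ correspond to vertices at distance at most $2i$, so there are at most $\Delta(4i+1)$ of them in each row. Hence
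$$\|Y^i\|\le\sqrt{\Delta(4i+1)}\,(1-1/L)^i.$$
The series $T^{-1}=L^{-1}\sum_{i\ge0}Y^iT^T$ therefore converges in this norm, uniformly in $p$. We may thus choose a partial sum $U$, with an absolutely bounded number of terms, such that
$$\|T^{-1}P(T^{-1})^T-UPU^T\|\le1/2.$$
The norm $\|U\|$ is absolutely bounded, and $QU$ is integral for an absolute constant $Q\in\mathbb N$.

Put $w=\lfloor2p/(LQ^2)\rfloor$. By (3), if $p$ is large, then
$$M-w(QU)P(QU)^T=\frac{2p}L(I+E)\quad\text{with }\|E\|\le1.$$
This integer matrix is dominant. Decomposing both it and $P$ as above gives the required expression for $M$, and proves (i).

For (ii), let $\theta\in(-\frac12,\frac12)^\ell$ be congruent to $2xW/p$ modulo $\mathbb Z^\ell$. Then $T^T\theta$ is an integer vector, and it determines $x$. Put $\eta=1/(D+1)$, and take $\delta\le1-\cos\pi\eta$. If $x$ is not spread, fewer than $\delta\ell$ entries of $\theta$ exceed $\eta$ in absolute value. An entry of $T^T\theta$ involving none of these has absolute value less than $1$, and so vanishes. Thus $\|T^T\theta\|_1\le D^2\delta\ell$. By (2), there are at most $e^{\omega(D^2\delta)\ell}$ such residues. This is at most $\sqrt p$ if $\delta$ is a small enough constant. ∎

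### 3.3. Systems of words

**Definition 3.3.1.** A *word* is a matrix $g$ having exactly one nonzero entry in each row, this entry being $\pm1$. We call its columns *positions*. A list of words of the same shape is a *system of weight $N$* if
$$\sum_gg(a,\xi)\,g(a',\xi')=\begin{cases}N&\text{if }(a,\xi)=(a',\xi'),\\0&\text{otherwise.}\end{cases}$$

Taking traces shows that a system of weight $N$ on $h$ positions has $Nh$ words. The columns of a partial Hadamard matrix with $N$ columns form a system of weight $N$ on one position. Systems of equal weight on disjoint sets of positions combine to form a system on the union. We may also permute rows, permute positions, or negate a given entry in every word.

We now fix two absolute constants. Let $k=4\beta^2$. Let $q$ be a multiple of $4k\cdot k!$ such that $q$ and $3q/2$ are Hadamard orders; this exists by Theorem 3.1.2 (i).

**Lemma 3.3.2.** *For each large good prime $p$, there is a system of weight $qp$, with $q$ rows and $\ell$ positions, in which every word satisfies*
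$$\sum_{a\le k}\sum_{j\le\ell}W_j\,g(a,j)=0\quad\text{in }\mathbb Z/p.\tag{4}$$

*Proof.* We first construct words with $k$ rows. For each $\rho$ in Proposition 3.2.1, write $2\beta\rho$ as a sum of $k$ vectors $\pm e_j$ with $\rho_j\ne0$. This is possible, using cancelling pairs, because $\|2\beta\rho\|_1$ is even and at most $k$. Let these vectors be the rows of a word $g_\rho$. Let $c_j$ be the total number of nonzero entries in position $j$ among all the $g_\rho$. At most $2p$ of the $\rho$ have $\rho_j\ne0$, so $c_j\le2pk$.

Take $k$ copies of each $g_\rho$. For each $j$, take also $2pk-c_j$ copies of a word with $k/2$ rows equal to $e_j$ and $k/2$ rows equal to $-e_j$. Writing the rows as column vectors $g_a$, we have
$$\sum_g\sum_ag_ag_a^T=2pk^2I=\sum_g\Big(\sum_ag_a\Big)\Big(\sum_ag_a\Big)^T.$$
Hence $\sum_g\sum_{a\ne a'}g_ag_{a'}^T=0$. Replacing each word by its $k!$ row permutations therefore gives a system of weight $2k\cdot k!\,p$ that satisfies (4). By repetition, we may raise its weight to $qp/2$.

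Since $qp/2=3q/2+q(p-3)/2$, concatenating rows of Hadamard matrices of orders $q$ and $3q/2$ gives a $(q-k)\times(qp/2)$ partial Hadamard matrix. Placing its columns in each of the $\ell$ positions gives a second system of weight $qp/2$, with $q-k$ rows.

The two systems have equally many words. Pair them arbitrarily, and for each pair $(g,g')$ take the two words $\binom{g}{g'}$ and $\binom{g}{-g'}$. The cross terms cancel, so these words form the required system. ∎

### 3.4. The random construction

**Lemma 3.4.1.** *For each $\gamma\in(0,1)$ there exists $c>0$ such that the following holds for all sufficiently large good primes $p$. Let $t_1,\dots,t_\ell\in\mathbb Z/p$, at least $\gamma\ell$ of them nonzero. Let $\tau$ be a uniformly random permutation, let $\varepsilon_j$ be independent random signs, and let $\psi$ be any function of $\tau$ with values in $\mathbb Z/p$. Then*
$$\Pr\Big(\sum_j\varepsilon_jW_jt_{\tau(j)}=\psi(\tau)\Big)\le e^{-c\ell}.$$

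*Proof.* By Fourier inversion, the probability is at most
$$\frac1p\sum_{x\in\mathbb Z/p}\mathbb E_\tau\prod_j\big|\cos(2\pi xW_jt_{\tau(j)}/p)\big|.$$
By Proposition 3.2.1 (ii) and double counting, for all but at most $2\sqrt p$ values of $x$, the residue $xt_i$ is spread for at least half of the indices $i$ with $t_i\ne0$.

Fix such an $x$. Choose $b=\lfloor\min(\gamma,\delta)\ell/2\rfloor$ of these indices $i$, and reveal the values $\tau^{-1}(i)$ one at a time. At each step, at least $\delta\ell/2$ of the unused values $j$ give a factor at most $1-\delta$. The expectation is thus at most $(1-\delta^2/2)^b$. The probability is therefore at most $2p^{-1/2}+(1-\delta^2/2)^b$, and the result follows from the bounds on $\ell$. ∎

Fix a Hadamard matrix $H_q$ of order $q$ whose first column consists of ones. In a system of weight $qp$ with $q$ rows, call a position *plain* if the words that are nonzero there are precisely $p$ copies of each column of $H_q$, placed in that position.

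**Proposition 3.4.2.** *There is an absolute constant $K$ with the following property. Let $p$ be a large good prime, let $N=qp$, and let $H$ be a Hadamard matrix of order $h\ge Kp^2$. Then there is a system of weight $N$, with $q$ rows and positions $0,\dots,h-1$, such that:*

(i) *at least $3h/4$ positions are plain, including position $0$;*

(ii) *if $v$ is an integer combination of the words, and every row $v_a$ of $v$ satisfies $\|Hv_a\|_1\le2Nh$, then fewer than $h/4$ columns of $v$ are nonzero modulo $p$.*

*Proof.* Let $G=\lfloor h/(4q\ell)\rfloor$, so that $G\ell\ge h/(8q)$. Choose uniformly at random $qG$ disjoint ordered $\ell$-tuples of nonzero positions, and assign $G$ of them to each row $a$.

On a tuple $(\xi_1,\dots,\xi_\ell)$ assigned to $a$, place the system of Lemma 3.3.2, with rows $1$ and $a$ exchanged. Multiply its entry $(a,\xi_j)$ by an independent random sign $\varepsilon_j$. Make all remaining positions plain. This gives a system satisfying (i). By (4), every integer combination $v$ of its words satisfies, for each such tuple,
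$$\sum_jW_j\Big(\varepsilon_jv(a,\xi_j)+\sum_{a'\in I_a}v(a',\xi_j)\Big)=0\quad\text{in }\mathbb Z/p,\tag{5}$$
where $I_a$ is a fixed set of $k-1$ rows other than $a$.

Now fix an integer matrix $v$ with at least $h/4$ columns that are nonzero modulo $p$. Some row $a$ has at least $h/(4q)$ nonzero residues. Among the positions $\xi\ne0$, the proportion carrying a nonzero residue in this row is at least $4\gamma$, where $\gamma=1/(20q)$.

We apply Hoeffding's inequality for sampling without replacement [18]. Except with probability at most $e^{-8\gamma^2G\ell}$, at least $2\gamma G\ell$ of the positions assigned to $a$ carry nonzero residues. In that event, at least $\gamma G$ of the tuples assigned to $a$ contain at least $\gamma\ell$ nonzero residues each.

Condition on the underlying set of each tuple. The orderings and signs are then independent for different tuples, and Lemma 3.4.1 applies to (5). The probability that $v$ satisfies all the equations (5) is therefore at most
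$$e^{-8\gamma^2G\ell}+e^{-c\gamma G\ell}\le2e^{-c_1h},$$
where $c_1>0$ is absolute.

Put $\alpha=4q/\sqrt K$, so that $2Nh\le\frac12\alpha h^{3/2}$. By Lemma 3.1.3, at most $e^{2q\omega(\alpha)h}$ integer matrices $v$ satisfy the norm bounds in (ii). Choose $K$ so large that $\alpha<1$ and $2q\omega(\alpha)<c_1/2$. A union bound shows that (ii) holds with positive probability. ∎

The matrix in the next proof is a variant of Diţă's block construction [11].

**Theorem 3.4.3.** *If $p$ is a large good prime and $h\ge Kp^2$ is a Hadamard order, then there is a $qh\times qph$ partial Hadamard matrix that is both rigid and primitive.*

*Proof.* Choose $H$ of order $h$ with column $0$ consisting of ones, and take the system of Proposition 3.4.2. It has $n=Nh$ words. Define a matrix $A$, with rows indexed by pairs $(a,x)$ and columns by words $g$, by
$$A_{(a,x),g}=\sum_\xi H(x,\xi)\,g(a,\xi).$$
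Its entries are $\pm1$, and Definition 3.3.1 gives $AA^T=nI$.

For $y\in\Psi_n$, put $v=\sum_gy_g\,g$, and let $v^\xi$ denote column $\xi$ of $v$. The entries of $Ay$ with first index $a$ form the vector $u_a=Hv_a$. If $\xi$ is plain, then $v^\xi=H_qz$, where the entries of $z$ are odd and at most $p$ in absolute value. If in addition $v^\xi\equiv0$ modulo $p$, then $qz=H_q^Tv^\xi\equiv0$, so every entry of $z$ is $\pm p$, and $\|v^\xi\|_2=N$.

By Proposition 3.4.2, we conclude that whenever $\|Ay\|_1\le2n$, there is a set $Z$ of positions with
$$|Z|>h/2\qquad\text{and}\qquad\|v^\xi\|_2=N\ \text{ for all }\xi\in Z.\tag{6}$$
Two distinct rows of $H$ agree in exactly $h/2$ positions, so they both agree and disagree somewhere on $Z$.

To prove rigidity, suppose that $Ay\ge0$. Since $v_a=H^Tu_a/h$, we have $|v(a,\xi)|\le v(a,0)$ for all $a$ and $\xi$. Position $0$ is plain, and all columns of $H_q$ except the first sum to zero, so $\sum_av(a,0)\le N$. Thus $\|Ay\|_1\le n$, and (6) applies. For $\xi\in Z$, we obtain
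$$N=\|v^\xi\|_2\le\|v^0\|_2\le\|v^0\|_1\le N.$$
It follows that only one row $v_a$ is nonzero, and that $|v(a,\xi)|=v(a,0)=N$ for all $\xi\in Z$. In other words,
$$\Big|\sum_xu_a(x)H(x,\xi)\Big|=\sum_xu_a(x)=n\qquad(\xi\in Z).$$
The rows of $H$ in the support of $u_a$ must therefore agree on $Z$, so there is only one of them. Hence $Ay$ has an entry equal to $n$, and $y$ is a row of $A$.

To prove primitivity, suppose that $Ay$ vanishes outside two distinct entries $(a,x)$ and $(a',x')$, where it takes values $\lambda$ and $\lambda'$. Then (6) applies, and
$$h\,v^\xi=\lambda H(x,\xi)e_a+\lambda'H(x',\xi)e_{a'}.$$
If $a\ne a'$, then (6) gives $\lambda^2+\lambda'^2=n^2$. If $a=a'$, it gives $(\lambda+\lambda')^2=(\lambda-\lambda')^2=n^2$, with the same conclusion. Equality thus holds in Bessel's inequality, so $y$ lies in the span of the two rows. By the observation after Definition 3.1.1, $y$ is one of them up to sign. ∎

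## 4. Nonvanishing homology

The matrices of Theorem 3.4.3 exist only in special sizes. In §4 we combine several matrices so as to reach every scale $r$, and deduce the main result.

### 4.1. Cross polytopes from rigid matrices

Let $e\in\{0,1\}$ be congruent to $r$ modulo $2$, and put $n=2r-e$. Two points $x,y\in\Psi_n$ satisfy $d(x,y)\le r$ if and only if $\langle x,y\rangle\ge-e$.

**Proposition 4.1.1.** *Let $A$ be a rigid $m\times n_0$ partial Hadamard matrix, where $m\geq2$. For $1\le j\le5$, let $F_j$ be a sign matrix with $n_j$ columns and between $m$ and $2m$ rows. Suppose that:*

(a) *$F_1,\dots,F_4$ are primitive partial Hadamard matrices;*

(b) *$F_5$ is a Hadamard matrix if $e=0$, and is as in Theorem 3.1.2 (iv) if $e=1$;*

(c) *$n_0+\dots+n_5=n$ and $2\le n-2n_0\le m$.*

*Then $\kappa(n',r)<512m$ and $\varphi(n',r)\le512m$ for all $n'\ge2r-1$.*

*Proof.* Let $a_1,\dots,a_m$ be the rows of $A$. Partition the rows of each $F_j$ into $m$ classes, each of size $1$ or $2$. Let $V_i$ be the set of vectors
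$$x=(a_i,\ \varepsilon_1f_1,\ \dots,\ \varepsilon_5f_5)\in\Psi_n,$$
where $f_j$ lies in the $i$-th class of $F_j$ and $\varepsilon_j=\varepsilon_j(x)=\pm1$. Let $\sigma_i\subset V_i$ be defined by $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Put $V=\bigcup V_i$ and $\sigma=\bigcup\sigma_i$, so that $|\sigma|\le512m$. We verify the hypotheses of Lemma 2.1.3.

If $x\in V_i$ and $x'\in V_{i'}$ with $i\ne i'$, then
$$\langle x,x'\rangle=e\,\varepsilon_5(x)\varepsilon_5(x')\ge-e.\tag{7}$$
Now let $x,x'\in V_i$. If their last five blocks are all opposite, then $\langle x,x'\rangle=2n_0-n\le-2$. Otherwise, one of these blocks contributes at least $-e$ instead of $-n_j\le-m$, so that
$$\langle x,x'\rangle\ge2n_0-n+m-e\ge-e.$$
Thus each point of $V$ is at distance greater than $r$ from exactly one point of $V$, and $\sigma$ contains exactly one point of each such pair. By (7), each point of $\sigma$ is at distance exactly $r$ from another.

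It remains to show that $\sigma$ is maximal. Suppose that $y=(y_0,\dots,y_5)$ is within distance $r$ of every point of $\sigma$. We claim that, for some sign $\theta$,
$$\langle y,x\rangle\ge e\,\theta\,\varepsilon_5(x)\qquad(x\in\sigma).\tag{8}$$
This is clear if $e=0$. If $e=1$, then (7) shows that two points of $\sigma$ are at even distance precisely when they have the same value of $\varepsilon_5$. Choose $\theta$ so that $d(y,x)$ is even when $\varepsilon_5(x)=\theta$. For these $x$ we have $d(y,x)\le r-1$, because $r$ is odd, and (8) follows.

Averaging (8) over $\sigma_i$ gives $\langle y_0,a_i\rangle\ge0$ for all $i$. By rigidity, $y_0=a_{i_0}$ for some $i_0$. If $i\ne i_0$, both sides of (8) have average zero over $\sigma_i$, so equality holds throughout $\sigma_i$. We now average over the points of $\sigma_i$ whose $j$-th block is a given row $f$ of $F_j$. This shows that, for every row $f$ outside the $i_0$-th class,
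$$\langle y_j,f\rangle=0\quad(1\le j\le4),\qquad\langle y_5,f\rangle=e\theta\quad(j=5).$$
By primitivity, $y_j$ is up to sign a row in the $i_0$-th class, except possibly when $j=5$ and $e=1$.

In that case, let $\mathbf 1$ be the all-ones vector, and put $c=\mathbf 1/(2u+1)$. The vectors $f-c$, as $f$ runs over the rows of $F_5$, are proportional to the basis dual to the rows. Hence $y_5-\theta c$ lies in the span of those $f-c$ with $f$ in the $i_0$-th class. It follows that $y_5$ lies in the span of $\mathbf 1$ and the rows of that class.

For two distinct rows $f,f'$, each of the four sign patterns $(f_t,f'_t)$ occurs at least $(\nu-1-2(2u+1))/4>0$ times. A sign vector $\lambda_0\mathbf 1+\lambda_1f+\lambda_2f'$ therefore satisfies $|\lambda_0\pm\lambda_1\pm\lambda_2|=1$ for all signs, and so has only one nonzero coefficient. We cannot have $y_5=\pm\mathbf 1$, since the row sums are not $\pm1$. Thus $y_5$ is also, up to sign, a row in the $i_0$-th class.

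We have shown that $y\in V_{i_0}$. Every point of $V\setminus\sigma$ is at distance greater than $r$ from a point of $\sigma$, so $y\in\sigma$, as required.

Lemma 2.1.3 now gives the result for $n'\ge n$. The only remaining case is $e=0$ and $n'=2r-1$. Here (7) shows that all distances in $V$ are even, so after negating one coordinate if necessary, we have $V\subseteq\Psi_n^+$. The simplex $\sigma$ is maximal in $X_{n,r/2}$, and Lemmas 2.1.2 and 2.1.3 (i) complete the proof. ∎

### 4.2. Main results

**Theorem 4.2.1.** *There is an absolute constant $C$ such that, for all $r\ge2$ and $n\ge2r-1$,*
$$\lfloor r^{2/3}/7\rfloor\le\kappa(n,r)\le Cr^{2/3}\qquad\text{and}\qquad r^{2/3}/4\le\varphi(n,r)\le Cr^{2/3}.$$
*In particular, for all $s\ge1$ and $n\ge4s$, the reduced homology of $X_{n,s}$ vanishes in degrees below $\lfloor(2s)^{2/3}/7\rfloor$, and is nonzero in some degree at most $C(2s)^{2/3}$.*

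*Proof.* The lower bounds follow from Theorem 2.2.2, and the last assertion follows from the first by Lemma 2.1.2.

Lemma 2.1.3, applied to $V=\Psi_{r+1}$ and $\sigma=\Psi_r\times\{1\}$, bounds both $\kappa$ and $\varphi$ by $2^r$. We may therefore assume that $r$ is large. It suffices to satisfy the hypotheses of Proposition 4.1.1 with $m=O(r^{2/3})$, so we now put $n=2r-e$.

Let $X=(n/(4qK))^{1/3}$, and choose good primes
$$p\in[X,1.1X],\qquad p'\in[0.6X,0.7X].$$
Let $h$ be the largest Hadamard order with $qph\le n/2-1$, and put $m=qh$ and $n_0=qph$. By (1), we have $h\sim n/(2qp)$. Thus $h\ge Kp^2$ and $m=O(n^{2/3})$, and Theorem 3.4.3 provides a rigid $m\times n_0$ matrix $A$. Moreover,
$$2\le n-2n_0=O(ph^{5/12})=O(m^{11/12}),$$
so the inequality in (c) holds.

Choose $F_5$ as in (b), of order $n_5\in[m,2m]$. We use a power of $2$ if $e=0$, and the prime number theorem to choose $u$ if $e=1$. In both cases, $n_5\equiv e\equiv n$ modulo $4$.

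Let $h'$ be the largest Hadamard order with $qp'h'\le n-n_0-n_5-4m$, and put $n_4=qp'h'$. Then $h'/h\sim p/p'$, and $p/p'\in[10/7,11/6]$. Hence $m\le qh'\le2m$ and $h'\ge Kp'^2$. Theorem 3.4.3 provides a primitive $qh'\times n_4$ matrix $F_4$.

Finally, $R=n-n_0-n_4-n_5$ is a multiple of $4$, and it lies in $[4m,5m]$ by (1). By Theorem 3.1.2 (iii), it is a sum of three Hadamard orders $n_1,n_2,n_3\in[m,2m]$. Taking $F_1,F_2,F_3$ to be Hadamard matrices of these orders completes the proof. ∎

**Corollary 4.2.2.** *Let $r$ be large and let $n\ge2r-1$.*

(i) *The complex $VR(n,r)$ has connectivity of order $r^{2/3}$. In particular, it is not $r$-connected.*

(ii) *The reduced homology of $VR(n,r)$ is not confined to the degrees $2r-1$ and $2^r-1$, and its connectivity is not $2r-2$, even if $2r$ is a Hadamard order. Thus Questions 1 and 3 of [7] have negative answers.*

(iii) *We have $\varphi(n,r)=o(r)$ uniformly in $n$, so Conjecture 2 of [7] is false.*

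(iv) *If $s$ is large and $n\ge4s$, the reduced homology of $X_{n,s}$ is not concentrated in a single degree.*

*Proof.* The complex is simply connected by Theorem 2.2.2, so its connectivity is $\kappa(n,r)-1$ by the Hurewicz theorem. Parts (i)–(iii) now follow from Theorem 4.2.1; in (ii), one may take $r$ to be a power of $2$. For (iv), the first nonzero degree is $O(s^{2/3})$, and there is also homology in degree $4^s-1$ by [3]. ∎

### 4.3. Concluding remarks

Theorem 4.2.1 determines $\kappa$ and $\varphi$ only up to a constant factor, and our constant $C$ is very large. For small scales, the known values $\kappa(n,2)=3$ (for $n\ge3$) and $\kappa(6,4)=7$ agree with the value $2r-1$ proposed in [7].

**Problem 4.3.1.** *Find the least even $r$ such that $\kappa(n,r)<2r-1$ for some $n$.*

The bounds of [5] are exponentially large in $r$ when $n\le(2-\varepsilon)r$. The behaviour of $\kappa(n,r)$ must therefore change sharply as $n$ approaches $2r$.

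**Question 4.3.2.** *What is the order of $\kappa(2r-t,r)$ when $t$ grows like a power of $r$?*

The Coxeter group $W(D_n)$ acts on $X_{n,s}$ for every $s$. When $s=1$, the homology representation is multiplicity free [16].

**Problem 4.3.3.** *For $s\ge2$, describe the representation of $W(D_n)$ on the first nonzero homology group of $X_{n,s}$.*
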